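\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\vc}[2]{\begin{pmatrix}#1\\#2\end{pmatrix}}
\DeclareMathOperator{\artanh}{artanh}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem*{nb}{Remark}

\title{\bf A minimax construction of multi-soliton blow-up solutions
for the one-dimensional semilinear wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
C\^ote and Zaag proved that the one-dimensional wave equation with a focusing
power nonlinearity has, for every $k\ge2$, a solution which blows up at a
characteristic point as a sum of $k$ alternating solitons with any given center
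of mass. We give a short proof of this theorem. The Borsuk--Ulam theorem
provides a solution whose energy in similarity variables stays forever between
that of $k$ solitons and that of $k+1$ solitons. The earlier classification of
Merle and Zaag then leaves only one possibility for it. This replaces the
perturbative construction near a sum of solitons.
\end{abstract}

\section{Introduction}

This paper deals with real solutions of
\begin{equation}\label{equ}
\partial_t^2u=\partial_x^2u+|u|^{p-1}u,\qquad (u,\partial_tu)(0)=(u_0,u_1),
\end{equation}
where $x\in\R$ and $p>1$. The Cauchy problem is locally well posed in the
uniformly local space $\rm H^1_{loc,u}\times L^2_{loc,u}$. The maximal influence
domain of a solution has the form
\[
D=\{(x,t)\;|\;0\le t<T(x)\},
\]
where either $T\equiv+\infty$, or $T$ is finite and $1$-Lipschitz (see Alinhac
\cite{A}). In the second case, $u$ is a blow-up solution. A point $x_0$ is then
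called non-characteristic if $D$ contains
$\{t_0\le t<T(x_0)-\delta_0|x-x_0|\}$ for some $\delta_0\in(0,1)$ and
$t_0<T(x_0)$, and characteristic otherwise. These two kinds of points form the
sets $\cR$ and $\cS$ respectively.

\medskip

Throughout the paper, we set
\[
a=\frac2{p-1},\qquad\rho(y)=(1-y^2)^a .
\]
The similarity variables with vertex $(x_0,T_0)$ are
\begin{equation}\label{defw}
w_{x_0,T_0}(y,s)=(T_0-t)^au(x,t),\quad y=\frac{x-x_0}{T_0-t},\quad
s=-\log(T_0-t),
\end{equation}
and $w_{x_0}$ stands for $w_{x_0,T(x_0)}$. For $|y|<1$, they turn \eqref{equ} into
\begin{equation}\label{eqw}
\partial_s^2w=\frac1\rho\partial_y\big(\rho(1-y^2)\partial_yw\big)-a(a+1)w
+|w|^{p-1}w-(2a+1)\partial_sw-2y\partial^2_{y,s}w .
\end{equation}
Antonini and Merle \cite{AM} found that this equation dissipates the energy
\[
E(w(s))=\int_{-1}^1\Big(\frac12(\partial_sw)^2+\frac12(\partial_yw)^2(1-y^2)
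+\frac{a(a+1)}2w^2-\frac{|w|^{p+1}}{p+1}\Big)\rho\,dy .
\]
The corresponding space $\HH$ has the norm
\[
\|(q_1,q_2)\|_{\HH}^2=\int_{-1}^1\big(q_1^2+(q_1')^2(1-y^2)+q_2^2\big)\rho\,dy,
\]
and the solitons are the stationary solutions
\[
\kappa(d,y)=\kappa_0\frac{(1-d^2)^{a/2}}{(1+dy)^a},\qquad|d|<1,\qquad
\kappa_0^{p-1}=a(a+1).
\]
We write $E_0=E(\kappa_0)>0$ for their common energy.

\medskip

Merle and Zaag listed the behaviors that a blow-up solution may have. We use
their results in the following form (see \cite[Corollary 4]{MZ07} for (i), and
\cite[Theorem 6, Propositions 3.1 and 3.2]{MZ12} for (ii)).

\medskip

{\it (i) If $x_0\in\cR$, then
$(w_{x_0},\partial_sw_{x_0})(s)\to\theta(\kappa(d),0)$ in $\HH$ as $s\to\infty$,
for some $\theta=\pm1$ and $|d|<1$, and $E(w_{x_0}(s))\to E_0$.

\medskip

(ii) If $x_0\in\cS$, there are an integer $k=k(x_0)\ge2$, a sign $\theta=\pm1$
and $C^1$ functions $\zeta_1,\dots,\zeta_k$ such that, as $s\to\infty$, we have
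$E(w_{x_0}(s))\to kE_0$ and
\begin{gather}
\left\|\vc{w_{x_0}(s)}{\partial_sw_{x_0}(s)}
-\theta\vc{\sum_{i=1}^k(-1)^{i+1}\kappa(-\tanh\zeta_i(s))}{0}\right\|_{\HH}\to0,
\label{decomp}\\
\zeta_i(s)=\Big(i-\frac{k+1}2\Big)\frac{\log s}a+O(1),\label{rough}\\
\zeta_i'=c_1(b_{i-1}-b_i)+O(s^{-1-\delta}).\label{toda}
\end{gather}
Here $b_i=e^{-a(\zeta_{i+1}-\zeta_i)}$ for $1\le i\le k-1$, $b_0=b_k=0$,
$c_1=c_1(p)>0$ and $\delta>0$.}

\medskip

\noindent(The error in \eqref{toda} is written $O((\sum_ib_i)^{1+\delta})$ in
\cite{MZ12}, which is the same by \eqref{rough}.)

Let us define
\begin{equation}\label{barzeta}
\bar\zeta_i(s)=\Big(i-\frac{k+1}2\Big)\frac{\log s}a+\bar\alpha_i,
\end{equation}
where the constants $\bar\alpha_i$ are fixed by the conditions
\begin{equation}\label{barb}
\sum_{i=1}^k\bar\zeta_i=0,\qquad
\bar b_i:=e^{-a(\bar\zeta_{i+1}-\bar\zeta_i)}=\frac{i(k-i)}{2ac_1s}
\quad(1\le i\le k-1).
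\end{equation}
With $\bar b_0=\bar b_k=0$, we have
$\bar\zeta_i'=\frac{2i-k-1}{2as}=c_1(\bar b_{i-1}-\bar b_i)$. Thus
$(\bar\zeta_i)$ solves \eqref{toda} with no error term. The first of the two
theorems of C\^ote and Zaag \cite{CZ} says that it describes the centers up to
a common shift.

\begin{thm}[Position of the solitons, \cite{CZ}]\label{thref}
Let $u$ be a blow-up solution of \eqref{equ} and $x_0\in\cS$. For some
$\zeta_0(x_0)\in\R$, the convergence \eqref{decomp} remains true when each
$\zeta_i(s)$ is replaced by $\bar\zeta_i(s)+\zeta_0(x_0)$.
\end{thm}

Neither (ii) nor Theorem \ref{thref} tells which values of $k(x_0)$ and
$\zeta_0(x_0)$ are attained. The main result of \cite{CZ} is that all of them
are, and our purpose is to give a simpler proof of it.

\begin{thm}[Multi-solitons with given parameters, \cite{CZ}]\label{thmain}
Let $p>1$, $k\ge2$ and $\zeta_0\in\R$. Equation \eqref{equ} has a blow-up
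solution in $\rm H^1_{loc,u}\times L^2_{loc,u}(\R)$ for which $0\in\cS$ and
\begin{equation}\label{goal}
\left\|\vc{w_0(s)}{\partial_sw_0(s)}
-\vc{\sum_{i=1}^k(-1)^{i+1}\kappa(d_i(s))}{0}\right\|_{\HH}\to0
\quad\text{as }s\to\infty,
\end{equation}
where $d_i(s)=-\tanh(\bar\zeta_i(s)+\zeta_0)$.
\end{thm}

The construction in \cite{CZ} is perturbative. The solution is modulated around
a $2k$-parameter family of sums of generalized solitons. The remainder and the
parameters are estimated by refining the analysis of \cite{MZ12,MZiso}, and are
kept in a shrinking set by a bootstrap and by a topological choice of the $k$
unstable parameters. A Lorentz transform, combined with (i) and (ii), finally
adjusts $\zeta_0$. Hamza and Zaag \cite{HZ13,HZ19} extended this scheme to
perturbed equations, and in \cite{HZ19} they reach $\zeta_0$ without the Lorentz
transform. C\^ote, Martel and Yuan \cite{CMY} gave a construction of the same
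type for the damped Klein--Gordon equation. We refer to Zaag \cite{Z} for a
recent survey.

\medskip

In these proofs, most of the effort goes into keeping the solution close to $k$
unstable solitons for all time. We make no attempt to do so. By (i) and (ii),
the number of solitons can be read from the limit of the energy, so it suffices
to find a solution of \eqref{eqw} such that
\begin{equation}\label{window}
kE_0\le E(w(s))<(k+1)E_0\quad\text{for all }s\ge0 .
\end{equation}
The two inequalities are obtained as follows:

\medskip

- The upper bound holds on the whole $k$-dimensional space of initial data
spanned by $k$ truncated solitons with disjoint supports.

\medskip

- The lower bound cannot fail for all these data. Indeed, by the Borsuk--Ulam
theorem, an odd deformation of this space contains a function which can be cut
at $k-1$ of its zeros into $k$ pieces, each of energy at least $E_0$.

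\medskip

Besides the local Cauchy theory and the Borsuk--Ulam theorem, we rely only on
the statements (i) and (ii). These are substantial results, but they predate the
existence problem, and the proof in \cite{CZ} needs them as well. We do not
revisit their proofs, and we use no result of \cite{CZ} or \cite{MZiso}.

\medskip

Several ideas are borrowed. The deformation argument is that of the symmetric
mountain pass theorem of Ambrosetti and Rabinowitz \cite{AR}, with \eqref{eqw}
in place of a gradient flow. Parabolic flows have been used in this role, for
instance in \cite{DD,WW}. What we obtain is, in Bahri's terminology \cite{B}, a
critical point at infinity. Cutting a function at its zeros goes back to Nehari
\cite{N}, and the link between minimax levels and nodal properties is classical
(see Weth \cite{W}). Merle and Zaag already use the energy in \cite{MZ12} to
bound $k(x_0)$ from above. Finally, the adjustment of $\zeta_0$ follows the idea
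of \cite{CZ}.

\medskip

Section \ref{secref} contains the proof of Theorem \ref{thref}. In Section
\ref{seccons}, which is the core of the paper, we find a solution satisfying
\eqref{window}. In Section \ref{seclor}, we move its center of mass and obtain
Theorem \ref{thmain}.

\section{Position of the solitons near a characteristic point}\label{secref}

We first recall a change of variables from \cite{MZ07}, which is used in all the
sections. Then we prove Theorem \ref{thref}.

\subsection{The energy in the hyperbolic variable}

To a function $v\in C^1([-1,1])$, we associate
\begin{equation}\label{defV}
V(\xi)=(1-y^2)^{a/2}v(y),\qquad y=\tanh\xi,\quad\xi\in\R .
\end{equation}
In the same way, $W(\xi,s)$ is associated with $w(y,s)$, and $W_{x_0}$ with
$w_{x_0}$. The soliton $\kappa(-\tanh\zeta)$ becomes $Q(\xi-\zeta)$, where
\[
Q(\xi)=\kappa_0\cosh^{-a}\xi,\qquad Q''=a^2Q-Q^p .
\]
We have $|v|^{p+1}\rho\,dy=|V|^{p+1}d\xi$, $v^2\rho\,dy=V^2\cosh^{-2}\xi\,d\xi$
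and $(v')^2(1-y^2)\rho\,dy=(V'+aV\tanh\xi)^2d\xi$. Expanding the square and
integrating by parts, we get
\begin{equation}\label{isom}
\int_{-1}^1\big((v')^2(1-y^2)+a(a+1)v^2\big)\rho\,dy
=\int_\R\big((V')^2+a^2V^2\big)d\xi=:\|V\|^2 .
\end{equation}
In particular, $\|(v,0)\|_{\HH}$ is equivalent to $\|V\|_{H^1(\R)}$, and it
controls $\|V\|_{L^\infty}$. Moreover,
\begin{equation}\label{EJ}
E(w(s))=J(W(s))+\frac12\int_{-1}^1(\partial_sw)^2\rho\,dy,\qquad
J(V):=\frac12\|V\|^2-\int_\R\frac{|V|^{p+1}}{p+1}.
\end{equation}
We set $M=\int Q^{p+1}$. The equation of $Q$ gives $\|Q\|^2=M$, hence
\begin{equation}\label{JQ}
E_0=J(Q)=\max_{\mu\in\R}J(\mu Q).
\end{equation}

\subsection{Convergence of the centers}

Up to its error term, \eqref{toda} is the gradient flow of a convex function.
As is usual for such flows, we differentiate the distance between two solutions
(see \cite{CZ,CMY,AJZ} for other studies of this system).

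\begin{proof}[Proof of Theorem \ref{thref}]
Let $m=\frac1k\sum_i\zeta_i$. Summing \eqref{toda} gives $m'=O(s^{-1-\delta})$,
so $m$ has a limit $\zeta_0(x_0)$. The vector $\eta$ with entries
$\eta_i=\zeta_i-\bar\zeta_i-m$ has zero sum, and it is bounded by \eqref{rough}.
Using \eqref{toda} and summing by parts, we find
\[
\frac12\frac d{ds}|\eta|^2
=c_1\sum_{i=1}^{k-1}\bar b_i\,\big(e^{-a(\eta_{i+1}-\eta_i)}-1\big)
(\eta_{i+1}-\eta_i)+O(s^{-1-\delta}).
\]
Now $\bar b_i\ge c/s$ by \eqref{barb}, $(e^{-az}-1)z\le-cz^2$ for bounded $z$,
and $\sum_i(\eta_{i+1}-\eta_i)^2\ge c|\eta|^2$ since $\eta$ has zero sum. Hence,
for some $\mu\in(0,\delta)$ and for $s$ large,
\[
\frac d{ds}|\eta|^2\le-\frac\mu s|\eta|^2+Cs^{-1-\delta}.
\]
It follows that $s^\mu|\eta|^2$ is bounded, so that
$\zeta_i-\bar\zeta_i\to\zeta_0(x_0)$. We conclude by \eqref{isom} and the bound
$\|Q(\cdot-\zeta)-Q(\cdot-\tilde\zeta)\|\le C|\zeta-\tilde\zeta|$.
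\end{proof}

\section{Construction of a solution with $k$ solitons}\label{seccons}

The goal of this section is the following statement.

\begin{prop}[A characteristic point with $k$ solitons]\label{propk}
For every $k\ge2$, there are $u_0,u_1\in C_c^\infty(-1,1)$ such that the
solution of \eqref{equ} satisfies $T(0)=1$, $0\in\cS$ and $k(0)=k$. This solution
is of class $C^2$ on
\[
\Delta=\{(x,t)\;|\;0\le t<1,\ |x|\le1-t\}.
\]
\end{prop}

From now on, all initial data are in $C^2_c\times C^1_c(\R)$. Since the
nonlinearity is $C^1$, d'Alembert's formula and Gronwall's lemma give the
following standard facts. The solution belongs to $C^2(D)$. Its existence and its
values in a backward light cone depend only on the data on the base of that cone.
A compact set $K\subset D$ remains in the domain under small perturbations of the
data in $C^2\times C^1$, and the solution varies continuously in $C^1(K)$.

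We do not know in advance where the solution blows up, so we fix the vertex
$(0,1)$ and write $w=w_{0,1}$. Let $\Delta_\tau=\Delta\cap\{t\le\tau\}$ and
\[
t^*=\sup\{\tau<1\;|\;\Delta_\tau\subset D\}\in(0,1],\qquad
s^*=-\log(1-t^*)\in(0,+\infty].
\]
Then $w\in C^2([-1,1]\times[0,s^*))$. We multiply \eqref{eqw} by
$\rho\,\partial_sw$ and integrate by parts. Since $\rho(\pm1)=0$ and
$(y\rho)'-(2a+1)\rho=-2a\rho/(1-y^2)$, we obtain
\begin{equation}\label{diss}
\frac d{ds}E(w(s))=-2a\int_{-1}^1\frac{(\partial_sw)^2\rho}{1-y^2}\,dy
=-2a\|\partial_sW(s)\|_{L^2(\R)}^2,\qquad0\le s<s^* .
\end{equation}

Proposition \ref{propk} rests on two lemmas.

\begin{lem}[Odd families reach the energy of $k$ solitons]\label{lemBU}
Let $h:\R^k\to H^1(\R)$ be odd and continuous, with
$\int|h(\lambda)|^{p+1}\to\infty$ as $|\lambda|\to\infty$. Then
$J(h(\lambda))\ge kE_0$ for some $\lambda\in\R^k$.
\end{lem}

\begin{lem}[Blow-up before the vertex]\label{lemexit}
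If $s^*<+\infty$, then $E(w(s))\to-\infty$ as $s\to s^*$.
\end{lem}

We derive the proposition first, and prove the lemmas afterwards.

\subsection{The minimax argument}

\begin{proof}[Proof of Proposition \ref{propk}]
\emph{Step 1: Initial data and the upper bound.}
For $V\ne0$, the quantity
\[
\max_{\mu\in\R}J(\mu V)=\Big(\frac12-\frac1{p+1}\Big)
\Big(\frac{\|V\|}{\|V\|_{L^{p+1}}}\Big)^{\frac{2(p+1)}{p-1}}
\]
is continuous in $V\in H^1(\R)$. By \eqref{JQ} and density, there is a nonzero
$\varphi\in C_c^\infty(\R)$ with $\max_\mu J(\mu\varphi)<(1+\frac1k)E_0$. Let
$\varphi_1,\dots,\varphi_k$ be translates of $\varphi$ with disjoint supports.
For $\lambda\in\R^k$, let $u_\lambda$ be the solution of \eqref{equ} with data
\[
u_0(x)=(1-x^2)^{-a/2}\sum_{i=1}^k\lambda_i\varphi_i(\artanh x),\qquad
u_1=au_0+xu_0',
\]
extended by $0$ outside $(-1,1)$. Denote by $w_\lambda$, $W_\lambda$ and
$s^*(\lambda)$ the associated objects. The data are chosen so that
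$W_\lambda(0)=\sum_i\lambda_i\varphi_i$ and $\partial_sw_\lambda(0)=0$. By
\eqref{diss} and \eqref{EJ},
\begin{equation}\label{upper}
E(w_\lambda(s))\le E(w_\lambda(0))=\sum_{i=1}^kJ(\lambda_i\varphi)<(k+1)E_0
\qquad\text{for }0\le s<s^*(\lambda).
\end{equation}
The same formula shows that $E(w_\lambda(0))\to-\infty$ as $|\lambda|\to\infty$.

\medskip

\emph{Step 2: The lower bound.}
We claim that the set
\[
I_\lambda=\{s\in[0,s^*(\lambda))\;|\;E(w_\lambda(s))<kE_0\}
\]
is empty for some $\lambda$. Suppose that it never is. Each $I_\lambda$ is an
interval by \eqref{diss}, and $I_{-\lambda}=I_\lambda$ because
$u_{-\lambda}=-u_\lambda$. By continuous dependence, the set
$\{(\lambda,s)\;|\;s\in I_\lambda\}$ is open in $\R^k\times[0,\infty)$, and
$(\lambda,s)\mapsto W_\lambda(s)\in H^1(\R)$ is continuous on it.

By Step 1, the time $s_0=0$ belongs to $I_\lambda$ for all $\lambda$ in some set
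$U_0=\{|\lambda|>R\}$. We cover $\{|\lambda|\le R\}$ by open balls
$U_1,\dots,U_n$, with times $s_j$ such that $s_j\in I_\lambda$ for all
$\lambda\in U_j$. Let $(\chi_j)_{0\le j\le n}$ be a partition of unity
subordinate to $(U_j)_{0\le j\le n}$, and
\[
\sigma(\lambda)=\sum_{j=0}^n\frac{\chi_j(\lambda)+\chi_j(-\lambda)}2\,s_j .
\]
This function is continuous, even, and zero for large $|\lambda|$. Moreover,
$\sigma(\lambda)\in I_\lambda$, as a convex combination of points of $I_\lambda$.
Therefore
\[
h(\lambda)=W_\lambda(\sigma(\lambda))
\]
is continuous, odd, and equal to $\sum_i\lambda_i\varphi_i$ for large
$|\lambda|$. By \eqref{EJ}, $J(h(\lambda))<kE_0$ for every $\lambda$. This
contradicts Lemma \ref{lemBU} and proves the claim.

\medskip

\emph{Step 3: Counting the solitons.}
Fix $\lambda$ with $I_\lambda=\emptyset$ and let $u=u_\lambda$. Lemma
\ref{lemexit} gives $s^*=+\infty$, so $\Delta\subset D$ and $T(0)\ge1$. In view
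of \eqref{upper}, the two bounds \eqref{window} hold.

If we had $1<T(0)\le+\infty$, then $u$ would be $C^1$ on the compact set
$\overline\Delta$. The functions $w$, $\partial_yw$ and $\partial_sw$ would be
$O(e^{-as})$ and $E(w(s))$ would tend to $0$, which \eqref{window} forbids. Hence
$T(0)=1$ and $w=w_0$. By \eqref{window} and \eqref{diss}, the limit of
$E(w_0(s))$ lies in $[kE_0,(k+1)E_0)$. Since $k\ge2$, (i) excludes $0\in\cR$.
Then (ii) gives $k(0)=k$.
\end{proof}

\subsection{The energy of odd families}

We use the Borsuk--Ulam theorem in the following form (see \cite[\S4]{De}):
\emph{if $\Omega\subset\R^k$ is a bounded, open and symmetric neighborhood of
$0$, every continuous odd map $\partial\Omega\to\R^{k-1}$ has a zero.}

\begin{proof}[Proof of Lemma \ref{lemBU}]
\emph{Step 1: The energy of one piece.} Let us show that
\begin{equation}\label{sob}
V\in H^1(\R),\quad\int|V|^{p+1}=M\quad\Longrightarrow\quad J(V)\ge E_0 .
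\end{equation}
This is the sharp Sobolev inequality on the line (Sz.-Nagy \cite{SN}), and we
recall a classical proof. The function $G(z)=\frac{a^2}2z^2-\frac{|z|^{p+1}}{p+1}$
is nonnegative for $|z|\le\kappa_0$. Choose $\mu>0$ such that $U=\mu V$ satisfies
$\max|U|=\kappa_0$. Since $U$ tends to $0$ at $\pm\infty$,
\[
J(U)=\int\Big(\frac12(U')^2+G(U)\Big)\ge\int|U'|\sqrt{2G(U)}
\ge2\int_0^{\kappa_0}\sqrt{2G(z)}\,dz .
\]
Both inequalities are equalities for $U=Q$, because $(Q')^2=2G(Q)$. With
\eqref{JQ}, this gives $J(\mu V)\ge J(Q)\ge J(\mu Q)$. As $V$ and $Q$ have the
same $L^{p+1}$ norm, we infer that $\|V\|\ge\|Q\|$, and \eqref{sob} follows.

\medskip

\emph{Step 2: Cutting into $k$ pieces.}
Let $\Sigma=\{V\in H^1(\R)\;|\;\int|V|^{p+1}=kM\}$. For $V\in\Sigma$, choose
$\xi_1<\dots<\xi_{k-1}$ such that
\begin{equation}\label{cut}
\int_{-\infty}^{\xi_j}|V|^{p+1}=jM,
\end{equation}
and set $\Phi(V)=(V(\xi_1),\dots,V(\xi_{k-1}))$. If \eqref{cut} has several
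solutions $\xi_j$, they form an interval on which $V$ vanishes. So $\Phi$ is well
defined, and it is clearly odd.

It is also continuous. Indeed, let $V_n\to V$ in $\Sigma$, with cutting points
$\xi_{j,n}$. Then $V_n\to V$ and
$\int_{-\infty}^\xi|V_n|^{p+1}\to\int_{-\infty}^\xi|V|^{p+1}$ uniformly on $\R$.
Since $0<jM<kM$, the sequence $(\xi_{j,n})_n$ is bounded, and each of its limit
points solves \eqref{cut}. Hence $V_n(\xi_{j,n})\to V(\xi_j)$.

The set $\Omega=\{\lambda\;|\;\int|h(\lambda)|^{p+1}<kM\}$ is bounded, open and
symmetric. It contains $0$, since $h(0)=0$, and $h(\partial\Omega)\subset\Sigma$.
By the Borsuk--Ulam theorem, there is $\lambda\in\partial\Omega$ such that
$V=h(\lambda)$ satisfies $\Phi(V)=0$. With $\xi_0=-\infty$ and $\xi_k=+\infty$,
the functions $V_j=V\mathbf 1_{(\xi_{j-1},\xi_j)}$ then belong to $H^1(\R)$, and
$\int|V_j|^{p+1}=M$. By \eqref{sob},
\[
J(V)=\sum_{j=1}^kJ(V_j)\ge kE_0 .\qedhere
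\]
\end{proof}

\subsection{Blow-up before the vertex}

\begin{proof}[Proof of Lemma \ref{lemexit}]
Since $E(w(s))$ is nonincreasing, we may assume by contradiction that $t^*<1$ and
that $E(w(s))$ is bounded from below on $[0,s^*)$. By \eqref{diss} and the
Cauchy--Schwarz inequality,
\begin{equation}\label{finite}
\int_0^{s^*}\|\partial_sW(s)\|_{L^2}^2\,ds<\infty
\qquad\text{and}\qquad\sup_{s<s^*}\|W(s)\|_{L^2}<\infty .
\end{equation}
For $t=1-e^{-s}<t^*$, the factor $1-t$ stays between two positive constants.
Hence, by \eqref{defw} and \eqref{defV},
\begin{align}
\|W(s)\|_{L^2}^2&\ge c\int_{|x|<1-t}u^2\,(1-t-|x|)^{a-1}dx,\label{low0}\\
\|\partial_sW(s)\|_{L^2}^2&\ge c\int_{|x|<1-t}(\Lambda u)^2\,(1-t-|x|)^{a-1}dx,
\label{low1}
\end{align}
where $\Lambda u=(1-t)\partial_tu-x\partial_xu-au$.

By definition of $t^*$, we have $T(x)\ge t^*$ for $|x|\le1-t^*$. Equality holds
at some point $x_1$ of this interval, since otherwise $D$ would contain
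$\Delta_\tau$ for some $\tau>t^*$. We shall see that the behavior of $u$ at $x_1$
violates \eqref{finite}. Write
\[
t=t^*-r,\qquad x=x_1+rz,\qquad u(x,t)=r^{-a}w_{x_1}(z,-\log r),
\]
and let $r\to0^+$. For $|z|\le1$, the point $(x,t)$ is in $\Delta_t\subset D$, so
$w_{x_1}$ is $C^2$ up to $z=\pm1$.

\medskip

\emph{Case 1: $x_1\in\cR$.} Let $v$, $v_z$ and $v_s$ denote $w_{x_1}$ and its two
first derivatives at $(z,-\log r)$. By (i), we have in $L^2(|z|<\frac12)$
\[
r^{a+1}\Lambda u=(1-t)(av+v_s+zv_z)-xv_z-arv
\longrightarrow\theta a\,\frac{1-t^*+dx_1}{1+dz}\,\kappa(d,z).
\]
The limit is not zero, because $|dx_1|<1-t^*$. For $|z|<\frac12$, we also have
$\frac r2\le1-t-|x|\le1$, so the weight in \eqref{low1} is at least $(r/2)^a$.
Consequently, for small $r$,
\[
\|\partial_sW(s)\|_{L^2}^2\ge c\,r^{-2a-2}\,r^a\,r=c\,(t^*-t)^{-a-1}.
\]
This contradicts the first bound in \eqref{finite}.

\medskip

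\emph{Case 2: $x_1\in\cS$.} By definition, a local minimum of $T$ is
non-characteristic. So $|x_1|=1-t^*$, and by reflection we may assume that
$x_1=1-t^*$. For $0<z<1$, we then have $1-t-|x|=r(1-z)$, and \eqref{low0} gives
\begin{align*}
\|W(s)\|_{L^2}^2&\ge c\,r^{-a}\int_0^1w_{x_1}(z,-\log r)^2(1-z^2)^{a-1}dz\\
&=c\,r^{-a}\int_0^\infty W_{x_1}(\xi,-\log r)^2d\xi .
\end{align*}
By \eqref{decomp}, \eqref{rough} and \eqref{isom}, $W_{x_1}$ is, up to $o(1)$ in
$H^1(\R)$, a sum of translates of $\pm Q$. Their centers move away from each
other, and the last one tends to $+\infty$. The last integral is therefore at
least $\int Q^2-o(1)$. This contradicts the second bound in \eqref{finite}.
\end{proof}

\section{Moving the center of mass}\label{seclor}

In the variable $\xi$, a Lorentz transform is a translation combined with a
bounded change of the time $s$. As in \cite{CZ}, we use this to reach any value
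of $\zeta_0$.

\begin{proof}[Proof of Theorem \ref{thmain}]
Let $u^\sharp\in C^2(\Delta)$ be the solution given by Proposition \ref{propk}.
After changing its sign if necessary, Theorem \ref{thref} and \eqref{isom} provide
$\zeta^\sharp\in\R$ such that
\begin{equation}\label{sharp}
\sup_{\xi\in\R}\Big|W^\sharp(\xi,s)
-\sum_{i=1}^k(-1)^{i+1}Q(\xi-\bar\zeta_i(s)-\zeta^\sharp)\Big|\to0
\quad\text{as }s\to\infty .
\end{equation}

\emph{Step 1: The transformed solution.}
In the coordinates $X=1-t+x$ and $Y=1-t-x$, equation \eqref{equ} reads
$4\partial_X\partial_Yu=|u|^{p-1}u$, and
\[
\Delta=\{X,Y\ge0,\ 0<X+Y\le2\},\quad W=(XY)^{a/2}u,\quad
e^{2\xi}=\frac XY,\quad e^{-s}=\frac{X+Y}2 .
\]
Choose $\alpha,\beta\in(0,1]$ with $\beta/\alpha=e^{2(\zeta_0-\zeta^\sharp)}$.
The map $(X,Y)\mapsto(\alpha X,\beta Y)$ sends $\Delta$ into itself, so
\[
u(X,Y)=(\alpha\beta)^{a/2}u^\sharp(\alpha X,\beta Y)
\]
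is a $C^2$ solution on $\Delta$. It satisfies
$W(\xi,s)=W^\sharp(\xi-\zeta_0+\zeta^\sharp,s')$, where $s'=s'(\xi,s)$ is such
that $0\le s'-s\le-\log\min(\alpha,\beta)$. By \eqref{barzeta},
$\bar\zeta_i(s')-\bar\zeta_i(s)=O(1/s)$ uniformly in $\xi$. Thus \eqref{sharp}
yields
\begin{equation}\label{moved}
\sup_{\xi\in\R}\Big|W(\xi,s)
-\sum_{i=1}^k(-1)^{i+1}Q(\xi-\bar\zeta_i(s)-\zeta_0)\Big|\to0
\quad\text{as }s\to\infty .
\end{equation}
We extend the data of $u$ at $t=0$ from $[-1,1]$ to an element of
$C^2_c\times C^1_c(\R)$. The resulting solution of \eqref{equ} agrees with $u$
for $0\le t<1-|x|$, and we still call it $u$. In particular, $T(0)\ge1$. If
$T(0)>1$, then $u$ is bounded on $\Delta$ and $W(s)\to0$ uniformly, which
contradicts \eqref{moved}. Hence $u$ blows up, $T(0)=1$ and $W=W_0$.

\medskip

\emph{Step 2: Convergence in $\HH$.}
Apply (i) if $0\in\cR$, and Theorem \ref{thref} if $0\in\cS$. In both cases,
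\begin{equation}\label{second}
\left\|\vc{w_0(s)}{\partial_sw_0(s)}
-\theta\vc{\sum_{i=1}^{\ell}(-1)^{i+1}\kappa(-\tanh z_i(s))}{0}\right\|_{\HH}\to0
\end{equation}
for some $\theta=\pm1$, some $\ell\ge1$, and centers such that
$z_{i+1}-z_i\to+\infty$. By \eqref{isom}, this gives a second uniform expansion
of $W$, namely $\theta\sum_{i=1}^{\ell}(-1)^{i+1}Q(\xi-z_i(s))$.

The function $Q$ vanishes at infinity and attains its maximum $\kappa_0$ only at
$0$. So, for either expansion and for any $s_n\to\infty$, we have
$|W(\xi_n,s_n)|\to\kappa_0$ if and only if the distance from $\xi_n$ to the set
of centers at time $s_n$ tends to $0$. Each center of one expansion is therefore
within $o(1)$ of a center of the other, and carries the same sign. This forces
\[
\ell=k,\qquad\theta=1,\qquad z_i(s)=\bar\zeta_i(s)+\zeta_0+o(1).
\]
Since $\ell\ge2$, we are in the case $0\in\cS$, where
$z_i=\bar\zeta_i+\zeta_0(0)$. Hence $\zeta_0(0)=\zeta_0$, and \eqref{second} is
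exactly \eqref{goal}.
\end{proof}

\end{document}
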